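\documentclass[10pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Cb}{\mathsf{Cb}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\BN}{\widetilde{\operatorname{BN}}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\bl}[2]{{}^{#1}{\bullet}_{#2}}
\newcommand{\wh}[2]{{}^{#1}{\circ}_{#2}}

\title{A short proof of the 2-cabling formula in Khovanov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
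Marian determined how 2-cabling a strongly invertible knot changes the Bar-Natan multicurve of its quotient tangle. We give a short proof of this formula, with bigradings and over any field, that does not compute the cabling bimodule. The operator kills one morphism between rational tangles, and the complex of a cap-trivial tangle is assembled from five small pieces by maps that factor through this morphism. We also treat a configuration that the original argument omits.
\end{abstract}

\section{Introduction}

A cabling formula expresses an invariant of a cable in terms of the same invariant of its companion. For the Alexander polynomial such a formula is classical. In Heegaard Floer theory the question was taken up by Hedden \cite{Hed05}, and Hanselman--Watson \cite{HW23} answered it with an operation on immersed curves. Marian \cite{Mar25} found a counterpart in Khovanov theory, for 2-cables of strongly invertible knots. This paper gives a short proof of that result. We first fix enough notation to state it.

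\begin{defn}
For 4-ended tangles, $T_1+T_2$ is $T_1$ placed to the left of $T_2$, and $T_1*T_2$ is $T_1$ stacked on top of $T_2$. The tangle $Q_\infty$ consists of two vertical arcs, and $Q_n$ consists of two horizontal arcs with $n$ half twists. Passing from $T$ to $T+Q_n$ is called \emph{reframing}. A tangle $T$ is \emph{cap-trivial} if joining its two left ends and its two right ends gives the unknot, that is, if $T+Q_\infty$ is isotopic to $Q_\infty$. We always orient a cap-trivial tangle compatibly with this closure.
\end{defn}

The exterior of a strongly invertible knot is the double cover of a ball branched along a cap-trivial tangle, its quotient tangle. Taking a 2-cable of the knot places the quotient tangle inside the four-crossing annular tangle of \cite[\S3.1]{Mar25}, which in our notation is
\begin{equation}\label{eq:Cb}
\Cb(T)=Q_{-2}*\big((Q_1*T)+Q_1\big).
\end{equation}
The $(2,1)$-cabling operator $\Cb^0$ is the reframing that fixes $Q_0$, namely $\Cb^0(T)=\Cb(T)+Q_{-2}$.

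Fix a field $\kk$. Kotelskiy--Watson--Zibrowius \cite{KWZ19} express Bar-Natan's invariant of $T$ as a type D structure $\br{T}$ over an algebra $\B$, and $\Cb$ acts on such structures. We draw them as directed graphs, with vertices $\bl{q}{h}$ and $\wh{q}{h}$ and with arrows labelled by powers of $S$ and $D$. The multicurve $\BN(T)$ is equivalent to a \emph{curve-like} representative of $\br{T}$, whose graph is a union of intervals and circles. We write $Q_n$ also for $\br{Q_n}$, and we fix the handedness of the twists by requiring that $Q_0=\bl{0}{0}$ and
\begin{equation}\label{eq:Qn}
\begin{aligned}
Q_n&=\big[\,\bl{-2n}{-n}\xra{S}\circ\xra{D}\circ\xra{S^2}\circ\xra{D}\cdots\longrightarrow\wh{-1}{0}\,\big]&&(n>0),\\
Q_n&=\big[\,\wh{1}{0}\longrightarrow\cdots\xra{D}\circ\xra{S^2}\circ\xra{D}\circ\xra{S}\bl{-2n}{-n}\,\big]&&(n<0).
\end{aligned}
\end{equation}
There are $|n|$ vertices $\circ$ in each case. A \emph{chain} is a complex of the form
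\[
\bullet\xra{S}\circ\xra{D}\circ\xra{S^2}\cdots\xra{S^2}\circ\xra{D}\circ\xra{S}\bullet .
\]
Let $X$ be the curve-like complex of a cap-trivial tangle. Delete all arrows labelled by powers of $D$ between vertices $\bullet$, and call the result $X|_{D_\bullet=0}$. It is a sum of chains and one copy of some $Q_n$, which we call the \emph{tail} of $X$ (Lemma~\ref{lem:shape}).

The cabling formula involves one closed curve, the special curve $\mathbf{s}_2(\infty)$ of \cite{KWZ22a}:
\[
C=\begin{tikzcd}[column sep=2em,row sep=1.8em]
\bl{-5}{-3}\ar[r,"S"]\ar[d,"D"']&\circ\ar[r,"D"]&\circ\ar[r,"S^2"]&\circ\ar[r,"D"]&\circ\ar[r,"S"]&\bullet\ar[d,"-D"]\\
\bullet\ar[r,"S"]&\circ\ar[r,"D"]&\circ\ar[r,"S^2"]&\circ\ar[r,"D"]&\circ\ar[r,"S"]&\bl{5}{3}
\end{tikzcd}
\]
Let $C^+$ be $C$ without the last three vertices of the bottom row, and let $C^-$ be $C$ without the first three vertices of the top row. We write $[h]\{q\}$ for a shift in bigrading.

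\begin{thm}[Cabling formula]\label{thm:main}
Let $T$ be cap-trivial, with curve-like complex $X$ and tail $Q_n$. Let $\wh{q_1}{h_1},\dots,\wh{q_N}{h_N}$ be the sources of the arrows $\circ\xra{D}\circ$ of $X$, omitting the first vertex of the tail if $n$ is negative and even. Then
\[
\br{\Cb(T)}\simeq R_n\oplus\bigoplus_{i=1}^N C[h_i]\{q_i\},
\qquad
R_n=\begin{cases}
Q_2& n\ge0\text{ even},\\
C^+\{-1\}& n>0\text{ odd},\\
Q_{-2}& n<0\text{ odd},\\
C^-\{1\}& n<0\text{ even}.
\end{cases}
\]
To obtain $\br{\Cb^0(T)}$, replace the tail $Q_{\pm2}$ of $R_n$ by $Q_{\pm2-2}$ and shift all other vertices by $[2]\{4\}$.
\end{thm}

This is the main result of \cite{Mar25}, where it is spread over \S\S3.4, 4.2 and 4.3. It comes with the following two statements.

\begin{thm}[Factorization]\label{thm:fact}
For $X$ as above, $\Cb(X)\simeq\Cb(X|_{D_\bullet=0})$, and likewise for $\Cb^0$.
\end{thm}

\begin{thm}[Geography]\label{thm:geo}
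If $T$ is cap-trivial, then $\BN(\Cb^0(T))$ has exactly one non-compact component. Up to mirroring and reframing, it is the curve of $Q_0$ or the curve of the quotient tangle of the trefoil.
\end{thm}

The proof in \cite{Mar25} writes the images of the generators of $\B$ as arrays of matrices. It then simplifies the resulting complexes separately for the cables of the unknot, for three types of elbow, and for chains. We replace all of this by one observation: the inclusion $\sigma\colon Q_0\to Q_{-1}$ becomes null-homotopic under $\Cb$, because there is no homology in the relevant degree. A single change of basis then removes every arrow that factors through $\sigma$, and five complexes with at most four vertices remain. Their images are forced by gradings and cap-triviality.

We use one outside result that \cite{Mar25} does not. The elbow lemma of that paper handles an arrow $\bullet\xra{D^k}\bullet$ that shares its source or its target with another arrow. It does not cover, for instance, the middle arrow of $\circ\xra{S}\bullet\xra{D^k}\bullet\xra{S}\circ$. For $k\ge2$ our argument removes such arrows along with the rest. For $k=1$ they must be ruled out, since the formula can fail for abstract complexes (Example~\ref{ex:fail}). This is done by the extension property of Kotelskiy--Watson--Zibrowius \cite{KWZ22b,KWZ26}, a general theorem about 4-ended tangles that does not involve cabling. It enters only in Lemma~\ref{lem:nowrap}.

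\subsection{Organization}

Section~\ref{sec:back} recalls the algebra $\B$ and some homological algebra. Section~\ref{sec:op} shows that $\Cb$ kills $\sigma$ and computes $\Cb$ on the five pieces. Section~\ref{sec:struct} cuts the complex of a cap-trivial tangle into these pieces and proves the three theorems.

\section{Background on Bar-Natan homology}\label{sec:back}

\subsection{4-ended tangles and the algebra $\B$}

The algebra $\B$ is the path algebra over $\kk$ of the quiver
\[
\begin{tikzcd}
\bullet\ar[loop left,"D_\bullet"]\ar[r,bend left,"S"]&\circ\ar[l,bend left,"S"]\ar[loop right,"D_\circ"]
\end{tikzcd}
\]
modulo $DS=SD=0$, where $D=D_\bullet+D_\circ$. Paths compose from right to left, and $q(S)=-1$, $q(D)=-2$. A non-constant path is a power of $S$ or of $D$, and we call this letter its \emph{kind}. The element $G=S^2-D$ is central. A type D structure is a finite bigraded complex over $\B$. Morphisms form complexes $\Mor(X,Y)$ of $\kk[G]$-modules, with $\partial f=df-(-1)^{h(f)}fd$. An odd homological shift negates the differential.

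Once a tangle end is marked, $\B$ is the endomorphism algebra of $Q_0\oplus Q_\infty$ in Bar-Natan's cobordism category \cite[Theorem 4.21]{KWZ19}. Here $\bullet=Q_0$, $\circ=Q_\infty$, $S$ is the saddle, and $G$ adds a handle to the marked component. Delooping turns Bar-Natan's complex \cite{BN05} into $\br{T}$. For \eqref{eq:Qn}, see \cite[Example 4.27]{KWZ19}.

We mark the bottom-left end, whereas \cite{Mar25} marks the top-left one. The change replaces $D_\bullet$ by $-D_\bullet$ \cite[Observation 4.24]{KWZ19}. It does not affect our theorems, because it preserves $X|_{D_\bullet=0}$ and the isomorphism types of $Q_n$, $C$ and $C^\pm$.

Put $W(X)=\Mor(\circ,X)$. By the pairing theorem \cite[Proposition 4.31]{KWZ19}, $W(\br{T})$ computes the reduced Bar-Natan homology of the closure of $T$, shifted by $\{-1\}$. Hence, for cap-trivial $T$,
\begin{equation}\label{eq:W}
H_*W(\br{T})\cong\kk[G],\quad\text{generated in bidegree }(q,h)=(-1,0).
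\end{equation}

\subsection{Homological algebra}

An arrow $v\to w$ labelled by a non-zero scalar $c$ can be \emph{cancelled} without changing the homotopy type \cite[Lemma 2.16]{KWZ19}. One deletes $v$ and $w$, and adds an arrow $-ac^{-1}b$ for each zigzag $v'\xra{b}w\xla{c}v\xra{a}w'$. A complex without such arrows is \emph{reduced}. Homotopy equivalent reduced complexes are isomorphic. We need the following standard consequence.

\begin{lem}\label{lem:blocks}
Let $Y=Y_1\oplus\dots\oplus Y_m$ have a differential whose blocks $d_{ji}\colon Y_i\to Y_j$ vanish for $j<i$. The following moves, which may also alter the blocks $d_{ji}$ with $j\ge i+2$, preserve the homotopy type of $Y$ and of each complex formed by consecutive summands.
\begin{enumerate}
\item Replace each $Y_i$ by a homotopy equivalent reduced complex, and each $d_{i+1,i}$ by the induced map.
\item Replace some $d_{i+1,i}$ by a homotopic map.
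\end{enumerate}
\end{lem}
\begin{proof}
For the first move, cancel arrows and change basis inside each $Y_i$. For the second, conjugate the differential by $1+\eta$, where $\eta\colon Y_i\to Y_{i+1}$ is the homotopy.
\end{proof}

\section{The operator}\label{sec:op}

\subsection{On tangles}

We need three features of the diagram \eqref{eq:Cb}.

First, a crossingless arc joins the bottom-left end of $T$ to the bottom-left end of $\Cb(T)$.

Second, once the right ends of $\Cb(T)$ are capped off, the four crossings disappear by two Reidemeister~II moves. The right crossing of $Q_{-2}$ cancels the crossing to the right of $T$. The left crossing of $Q_{-2}$ then sits on the crossing above $T$ and cancels it, leaving $T$ with its right ends capped off. So $\Cb$ preserves cap-triviality, and it adds two positive and two negative crossings to any cap-trivial tangle.

Third, $\Cb(Q_0)=Q_2$ and $\Cb(Q_{-1})=Q_{-2}$. Indeed, $Q_1*Q_0=Q_0$, so $\Cb(Q_0)=Q_{-2}*Q_1$ is the rational tangle with fraction $(-\frac12+1)^{-1}=2$. Likewise $Q_1*Q_{-1}=Q_\infty=Q_\infty+Q_1$, so $\Cb(Q_{-1})=Q_{-2}*Q_\infty$.

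\subsection{On type D structures}

Given a type D structure $X$, insert it into the cube of resolutions of the annular diagram, graded for two positive and two negative crossings, and deloop. The result is $\Cb(X)$. By Bar-Natan's planar algebra theorem \cite[Theorem 2]{BN05}, $\Cb(\br{T})\simeq\br{\Cb(T)}$ for cap-trivial $T$, and up to a shift for every $T$.

We use only formal properties of this construction. It is a dg functor: it respects sums, shifts, composition and $\partial$. If the differential of $X$ is changed by $\delta$, then that of $\Cb(X)$ is changed by $\Cb(\delta)$. By the first feature above, $\Cb$ is $\kk[G]$-linear. By the third,
\begin{equation}\label{eq:two}
\begin{aligned}
\Cb(Q_0)&\simeq Q_2=\big[\,\bl{-4}{-2}\xra{S}\wh{-3}{-1}\xra{D}\wh{-1}{0}\,\big],\\
\Cb(Q_{-1})&\simeq Q_{-2}=\big[\,\wh{1}{0}\xra{D}\wh{3}{1}\xra{S}\bl{4}{2}\,\big].
\end{aligned}
\end{equation}

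Let $\sigma\colon Q_0\to Q_{-1}$ be the identity between the vertices $\bullet$, and let $\sigma'\colon Q_{-1}\to Q_0$ be $D$ between them. Both are cycles, and $\sigma$ has homological degree $1$. Let $\varphi\colon Q_2\to Q_{-2}$ be $S^2$ from the last vertex to the first. It has bidegree $(0,0)$.

\begin{lem}[Vanishing lemma]\label{lem:van}
The complex $\Mor(Q_2,Q_{-2})$ is zero in negative homological degrees. Its cycles of degree $0$ are the $\kk[G]$-multiples of $\varphi$, and its cycles of degree $1$ are boundaries. In particular, $\Cb(\sigma)$ is null-homotopic.
\end{lem}
\begin{proof}
The first claim is visible in \eqref{eq:two}. A morphism of degree $0$ is a single map $g\colon\wh{-1}{0}\to\wh{1}{0}$. It is a cycle exactly when $Dg=gD=0$, that is, when $g\in\kk[G]S^2$.

A morphism of degree $1$ is a pair of maps $f_1\colon\wh{-3}{-1}\to\wh{1}{0}$ and $f_2\colon\wh{-1}{0}\to\wh{3}{1}$. It is a cycle when
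\[
f_1S=0,\qquad Df_1+f_2D=0,\qquad Sf_2=0.
\]
The outer equations put $f_1$ and $f_2$ in $D\,\kk[D]$, and the middle one then gives $f_1=-f_2$. So $(f_1,f_2)=(-gD,Dg)=\partial g$ for some $g\in\kk[D]$.
\end{proof}

\subsection{An example: the shortest chain}

Let $E=\big[\,\bl{-1}{-1}\xra{S}\wh{0}{0}\xra{D}\wh{2}{1}\xra{S}\bl{3}{2}\,\big]$. The five pieces mentioned in the introduction are $Q_0$, $Q_{-1}$, $Q_1$, $Q_{-2}$ and $E$. The first two are covered by \eqref{eq:two}, and the other three can be computed together.

\begin{prop}\label{prop:model}
We have $\Cb(E)\simeq C$, $\Cb(Q_1)\simeq C^+\{-1\}$ and $\Cb(Q_{-2})\simeq C^-\{1\}$.
\end{prop}
\begin{proof}
Consider the complex
\[
Y=\begin{tikzcd}[row sep=1.8em]
\bl{-1}{-1}\ar[r,"S"]\ar[d,"S^2"']&\wh{0}{0}\ar[r,"D"]\ar[d,"S"]&\wh{2}{1}\ar[d,"S"]\\
\bl{1}{0}\ar[r,"-1"]&\bl{1}{1}&\bl{3}{2}
\end{tikzcd}
\]
Let $Y_1$ and $Y_2$ be the upper and lower vertices of the first column, and let $Y_3$ and $Y_4$ be the other two columns. Cancelling the arrow $-1$ shows that $Y\simeq E$. It also shows that the first three blocks form a complex homotopy equivalent to $Q_1\{1\}$, and the last three one homotopy equivalent to $Q_{-2}\{-1\}$.

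The blocks $Y_1,Y_2$ are copies of $Q_0$, and $Y_3,Y_4$ are copies of $Q_{-1}$. The maps between consecutive blocks are
\[
d_{21}=S^2=G+\sigma'\sigma,\qquad d_{32}=-\sigma,\qquad d_{43}=D_\circ=S^2-G-\sigma\sigma'.
\]
On $Q_{-1}$ the map $S^2$ is null-homotopic, by the reversed arrow $S$. Now apply $\Cb$, which is $\kk[G]$-linear and kills $\sigma$. By Lemma~\ref{lem:blocks}, we may take $\Cb(Y)$ to have the blocks
\[
Q_2[-1]\{-1\},\qquad Q_2\{1\},\qquad Q_{-2}\{-1\},\qquad Q_{-2}[1]\{1\},
\]
with $d_{21}=\pm G$, $d_{32}=0$ and $d_{43}=\pm G$.

Since $d_{32}=0$, the blocks $d_{31}$ and $d_{42}$ are cycles. As elements of $\Mor(Q_2,Q_{-2})$ they have bidegree $(0,0)$, while $d_{41}$ has homological degree $-1$. Lemma~\ref{lem:van} gives $d_{31}=\lambda\varphi$ and $d_{42}=\lambda'\varphi$ with $\lambda,\lambda'\in\kk$, and $d_{41}=0$. From $d^2=0$ we get $\lambda'=\pm\lambda$.

If $\lambda$ were zero, then $\Cb(Q_1)$ would have the cone of $G\colon Q_2\to Q_2$ as a summand. The homology of $W(\Cb(Q_1))$ would then contain $\kk[G]/(G)$, contradicting \eqref{eq:W}. So $\lambda\ne0$.

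The first and third blocks therefore form the top row $L$ of $C$, and the second and fourth form the bottom row. After rescaling the blocks, $\Cb(Y)$ is the cone of $G\colon L\to L[1]\{2\}$. The endomorphism $S^2-D_\circ$ of $L$ is null-homotopic: reverse the five arrows and label them $S,-1,1,-1,S$. So we may replace $G$ by $-D_\bullet$. The resulting cone is $C$, once the signs of alternate vertices in the bottom row are changed.

The first three blocks form the cone of $G$ followed by the projection to the second block. The last three form the cone of $G$ restricted to the third block. The same replacement turns these cones into $C^+$ and $C^-$.
\end{proof}

\section{Structural properties}\label{sec:struct}

\subsection{Immersed curve invariants of cap-trivial tangles}

A complex is \emph{curve-like} if each arrow is labelled by a non-zero multiple of a non-constant path, and each vertex meets at most one arrow of each kind. A closed component may carry a local system. Its vertices are then vector spaces and its arrows carry invertible matrices. By the classification theorem \cite[Theorem 1.5]{KWZ19}, every type D structure over a field is homotopy equivalent to a curve-like one, and the resulting multicurve is unique. The non-compact components are the intervals.

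In this subsection $T$ is cap-trivial and $X$ is its curve-like complex. The next lemma is essentially in \cite[\S4.1]{Mar25}, where it is proved by intersecting curves. We give an algebraic proof.

\begin{lem}\label{lem:shape}
The complex $X|_{D_\bullet=0}$ is a direct sum of chains and one unshifted copy of some $Q_n$.
\end{lem}
\begin{proof}
The complex $W(X)$ has a basis of elements $v\ell$, where $v$ is a vertex and $\ell$ is a path from $\circ$ to the idempotent of $v$. An arrow $v\xra{m}w$ contributes $w(m\ell)$ to $\partial(v\ell)$. In the presence of a local system, read $v$ as a non-zero vector.

Suppose that $v\xra{m}w$ is an arrow and that $\ell$ is non-constant and of the same kind as $m$. Then $w\ell$ is a cycle. For large $j$ we have $G^jw\ell=\pm\partial(v\ell')$ for a non-constant path $\ell'$. By \eqref{eq:W} there is no torsion in homology, so \emph{$w\ell$ is a boundary}. This has three consequences.

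\begin{enumerate}
\item No label $m$ factors as $\ell m'$ with both factors non-constant and $\ell$ starting at $\circ$, for then $w\ell$ would occur in no boundary. So apart from powers of $D_\bullet$, the only arrows are $\circ\xra{D}\circ$, $\circ\xra{S^2}\circ$, $\circ\xra{S}\bullet$ and $\bullet\xra{S}\circ$.
\item No vertex $v$ of type $\circ$ has two outgoing arrows $v\xra{D}w$ and $v\xra{S^k}w'$. Otherwise $v1$ would be the only basis element whose boundary involves $wD$, and also the only one whose boundary involves $w'S^k$. Then $wD$ would not be a boundary.
\item No vertex $w$ of type $\circ$ has two incoming arrows. Otherwise $w1$ would be a non-zero class in homology, while $G\,w1=wS^2-wD$ would be a boundary.
\end{enumerate}

Thus $X|_{D_\bullet=0}$ is a union of directed paths, in which $\bullet$ occurs only at the ends. After inverting $G$, the module $W(X)$ has one generator of kind $S$ for each vertex and one of kind $D$ for each vertex $\circ$. Each arrow of these paths cancels two generators of its own kind, and the arrows $D_\bullet^k$ act by zero. So the rank of $H_*W(X)$ is the number of ends $\circ$ of paths plus the number of isolated vertices $\bullet$, where an isolated $\circ$ counts twice. This rank is $1$. Hence one path is a shift of some $Q_n$, and the others are chains.

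Finally, we name the generator $g$ of $H_*W(X)$. If $n>0$, let $g=v1$, where $v$ is the last vertex of the tail. If $n\le0$, let $g=v\ell$, where $v$ is the first vertex of the tail and $\ell\in\{S,D,S^2\}$ is the label that would extend $Q_n$ to $Q_{n-1}$. Then $g$ is a cycle. Its coefficient at $v$ shows that it is not the sum of a boundary and a multiple of $G$, so it generates. In the gradings of \eqref{eq:Qn} it has bidegree $(-1,0)$, so the shift is trivial by \eqref{eq:W}.
\end{proof}

The following is a special case of naturality under twisting \cite{KWZ19,KWZ26}, and it has a quick direct proof.

\begin{lem}\label{lem:reframe}
The curve-like complex of $T+Q_{-1}$ is obtained from $X$ by replacing the tail $Q_n$ by $Q_{n-1}$ and shifting all other vertices by $[1]\{2\}$.
\end{lem}
\begin{proof}
Resolve the new crossing. Up to a shift, $\br{T+Q_{-1}}$ is the cone of a map from $\br{T+Q_\infty}\simeq\circ$ to $X$, that is, of a homogeneous cycle $u\in W(X)$. If the class of $u$ were divisible by $G$, then $W(\br{T+Q_{-1}})/G$ would have homology of dimension $2+1$. This contradicts \eqref{eq:W}, because $T+Q_{-1}$ is cap-trivial. So we may take $u$ to be the generator $g$ above. Its cone lengthens the tail if $n\le0$ and cancels the last vertex of the tail if $n>0$. Lemma~\ref{lem:shape} determines the shift.
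\end{proof}

We now quote the result behind the fact that Khovanov multicurves do not wrap around the marked puncture. It is proved over $\mathbb{F}_2$ in \cite{KWZ22b} and over every field in \cite{KWZ26}; see also \cite{MG26}. We record only the part of the $A_\infty$-structure that we need.

\begin{thm}[Extension property; Kotelskiy--Watson--Zibrowius]\label{thm:ext}
There is an $A_\infty$-structure on $\B[U]$ with $\mu_1=0$ and $\mu_2$ the product of $\B$, whose only higher product modulo $U^2$ is $\mu_4=U\xi$. On non-constant paths, $\xi$ has a constant term only in the cases $\xi(D,S,D,S)=\pm1$ and $\xi(S,D,S,D)=\pm1$. For every 4-ended tangle $T$, some representative of $\br{T}$ is the reduction modulo $U$ of a twisted complex over this $A_\infty$-algebra.
\end{thm}

Call a vertex $\bullet$ \emph{terminal} if it has an incoming arrow $S$.

\begin{lem}\label{lem:nowrap}
No arrow of $X$ labelled by the first power of $D_\bullet$ leads from a terminal vertex to a non-terminal one.
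\end{lem}
\begin{proof}
The coefficient of $U$ in the structure relation of the twisted complex says that $\xi(d,d,d,d)$ is null-homotopic. Since $\xi$ is a Hochschild cocycle, this endomorphism is natural up to homotopy, so it is null-homotopic on $X$ as well. As $X$ is reduced, it has no constant term. Therefore each directed path labelled $D,S,D,S$ or $S,D,S,D$ is offset by a second such path with the same ends. A directed path in $X$ is determined by its first arrow and its length, so the initial vertex has two outgoing arrows. By Lemma~\ref{lem:shape}, no such path starts at a vertex $\circ$.

Now suppose that $v\xra{D}w$ with $v$ terminal and $w$ not. If $w$ is the tail $Q_0$, replace $T$ by $T+Q_1$. By Lemma~\ref{lem:reframe}, this attaches an arrow $w\xra{S}\circ$ and leaves the rest of the graph alone. So we may assume that $X$ contains
\[
\circ\xra{S}v\xra{D}w\xra{S}\circ .
\]
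At least one of $v$ and $w$ lies on a chain, and on that side the path extends by an arrow $D_\circ$. This gives a path $D,S,D,S$ or $S,D,S,D$ starting at a vertex $\circ$, a contradiction.
\end{proof}

\subsection{Structural implications for $\Cb$}

The next lemma takes the place of the elbow and homogeneous chain lemmas of \cite{Mar25}. Its last step is the clean-up move of \cite[Lemma 2.17]{KWZ19}.

\begin{lem}[Cutting lemma]\label{lem:cut}
Let $X_0$ and $X_1$ be complexes on the same bigraded vertices, whose differentials differ by $\delta=\sum_j\iota_j\sigma\pi_j$. Suppose that $\pi_j\colon X_0\to Q_0$ and $\iota_j\colon Q_{-1}\to X_0$ are homogeneous cycles with $\pi_i\iota_j=0$ for all $i,j$. Then $\Cb(X_1)\cong\Cb(X_0)$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:van}, $\Cb(\sigma)=\partial H$ for a homogeneous $H$. Put
\[
\eta=\sum_j(-1)^{h(\iota_j)}\,\Cb(\iota_j)\,H\,\Cb(\pi_j),
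\]
and let $d$ be the differential of $\Cb(X_0)$. Then $\eta$ has bidegree $(0,0)$ and $d\eta-\eta d=\Cb(\delta)$. Since $\pi_i\iota_j=0$, we have $\eta^2=0$ and $\eta\,\Cb(\delta)=0$. So $1+\eta$ is invertible, and $(1+\eta)(d+\Cb(\delta))=d(1+\eta)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:fact}]
Choose bases so that all coefficients and local systems of $X$ sit on the arrows $D_\bullet^k$, and count each non-zero matrix entry as a separate arrow. Replace every arrow $\circ\xra{S^2}\circ$ by
\[
\circ\xra{S}\bullet\xla{-1}\bullet\xra{S}\circ .
\]
If $n$ is positive and even, also attach $\xra{S}\bullet\xla{1}\bullet$ to the last vertex of the tail. Call the result $X_1$. Cancelling the new scalar arrows recovers $X$, so $X_1\simeq X$.

Let $X_0$ be $X_1$ without the arrows between vertices $\bullet$. By Lemma~\ref{lem:shape},
\[
X_0\cong P_n\oplus\bigoplus_{i=1}^N E[h_i]\{q_i\},
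\]
where $P_n$ is $Q_0$, $Q_1$, $Q_{-1}$ or $Q_{-2}$ in the four cases of Theorem~\ref{thm:main}, in that order.

Each deleted arrow has the form $v\xra{cD^k}w$ with $c\in\kk$ and $k\ge0$. If $k=0$, then $w$ is terminal and $v$ is not. We factor the arrow as $\iota\sigma\pi$, where $\pi\colon X_0\to Q_0$ is supported on $v$.

\emph{Case 1: $w$ is terminal.} Let $\iota$ identify $Q_{-1}$ with the subcomplex $\circ\xra{S}w$ of $X_0$, with a sign on $\circ$ chosen to make $\iota$ a cycle. Let $\pi=cD^k$. This is a cycle because $k\ge1$ or $v$ is not terminal.

\emph{Case 2: $w$ is not terminal.} Then $k\ge1$. Let $\iota$ be $D$ from the vertex $\bullet$ of $Q_{-1}$ to $w$, which is a cycle because $DS=SD=0$. Let $\pi=cD^{k-1}$. This is a cycle because, by Lemma~\ref{lem:nowrap}, $k\ge2$ or $v$ is not terminal.

No vertex is both a source and a target of deleted arrows, so all composites $\pi_i\iota_j$ vanish. Lemma~\ref{lem:cut} gives $\Cb(X)\simeq\Cb(X_0)$. The formula for $\br{\Cb(T)}$ now follows from \eqref{eq:two} and Proposition~\ref{prop:model}. The formula for $\br{\Cb^0(T)}$ follows by applying Lemma~\ref{lem:reframe} twice.

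The same argument, applied to $X|_{D_\bullet=0}$, leads to the same $X_0$. So $\Cb(X|_{D_\bullet=0})\simeq\Cb(X_0)\simeq\Cb(X)$. Since $\Cb^0$ is $\Cb$ followed by reframing, this proves Theorem~\ref{thm:fact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geo}]
The complex $C$ is a closed curve, and each $R_n$ is an interval. The complexes $Q_{\pm2}$ are reframings of $Q_0$. The complex $C^+\{-1\}$ belongs to the tangle $\Cb(Q_1)$, which stacks the rational tangles with fractions $-2$ and $\frac32$. This is a reframed quotient tangle of a trefoil, the $(2,\pm3)$-cable of the unknot. Finally, $C^-\{1\}$ is obtained from $C^+\{-1\}$ by reversing the arrows and negating the gradings, which is the effect of mirroring.
\end{proof}

\begin{rmk}
In \cite{Mar25} the complex $C$ is displayed without its sign, which affects only the local system and only outside characteristic $2$. Some of the shifts printed there, in the homogeneous chain lemma and for negative framings in \S3.4, differ from ours, as does the count of copies of $C$ for negative even framings. For positive framings of the unknot, the shifts and counts in \cite[\S3.4]{Mar25} agree with Theorem~\ref{thm:main}.
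\end{rmk}

\subsection{Another example: a complex that does not come from a tangle}

We close by showing that Lemma~\ref{lem:nowrap} cannot be dropped.

\begin{ex}\label{ex:fail}
Let $X=\big[\,\bullet\xra{S}\circ\xra{D}\circ\xra{S}\bullet\xra{D}\bullet\,\big]$. Suitably graded, it has the shape described in Lemma~\ref{lem:shape} and satisfies \eqref{eq:W}. Up to shifts, $\Cb(X|_{D_\bullet=0})\simeq C\oplus Q_2$, which is reduced with $15$ vertices.

On the other hand, $X$ is homotopy equivalent to the complex $Y$ from Proposition~\ref{prop:model} with a fifth block $Q_0$ attached by $d_{54}=\sigma'$. So $\Cb(X)$ has a model with five blocks of three vertices each, in which $d_{54}\colon Q_{-2}\to Q_2$ is induced by $\sigma'$. The cone of $\sigma'$ is the complex of $Q_{-1}*Q_{-1}$, and $\Cb(Q_{-1}*Q_{-1})=Q_{-2}*Q_0$. This is $Q_0$ with a Hopf link summand, whose reduced complex has two vertices. Hence $d_{54}$ has an invertible entry, and $\Cb(X)$ reduces to fewer than $15$ vertices. So $\Cb(X)\not\simeq\Cb(X|_{D_\bullet=0})$.
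\end{ex}

\end{document}
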